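\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof of Hegarty's theorem on $k$-separators]
{A short proof of Hegarty's theorem on permutations with no repeated
pattern of a given length}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hegarty showed that, for $k \geq 2$, the longest permutation in which no
pattern of length $k$ occurs twice has length
$k + \lfloor \sqrt{2k-3} \rfloor + \epsilon_k$, with
$\epsilon_k \in \{-1,0\}$. We give a short, self-contained proof. The lower
bound comes from a pigeonhole argument applied to a single construction, and
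the upper bound from adding up the sizes of some disjoint intervals. One
further count recovers the value of $\epsilon_k$, first determined for all $k$
by Bevan, Homberger and Tenner.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Notation}

All intervals are intervals of integers, and $[n] = [1,n]$. A permutation
$\sigma \in S_n$ is written as $\sigma_1 \sigma_2 \cdots \sigma_n$ and has
\emph{length} $n$. Its \emph{points} are the pairs $(a,\sigma_a)$, and we call
$a$ the \emph{position} and $\sigma_a$ the \emph{value} of such a point.
Positions increase to the right and values increase upwards. The
\emph{taxicab distance} between $(a,\sigma_a)$ and $(b,\sigma_b)$ is
$|a-b| + |\sigma_a - \sigma_b|$.

\section{Introduction}

Two sets $A,B$ of points of a permutation form the same \emph{pattern} if some
bijection $f : A \rightarrow B$ preserves both the order of the positions and
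the order of the values. Coleman \cite{C} observed that a permutation tends to
contain many different patterns when its points are far apart in the taxicab
distance, and Miller \cite{M} developed this idea using her ``tilted
checkerboard'' permutations. Their work led Hegarty \cite{H} to the following
notion.

\begin{definition}
Let $k \leq n$. We call $\sigma \in S_n$ a \emph{$k$-separator} if no two
different sets of $k$ points of $\sigma$ form the same pattern. The greatest
length of a $k$-separator is denoted by $F(k)$.
\end{definition}

The purpose of this note is to give a simple proof of his main result.

\begin{theorem}[Hegarty]\label{main}
If $k \geq 2$, then
\begin{equation}
F(k) = k + \lfloor \sqrt{2k-3} \rfloor + \epsilon_k
\quad \text{for some } \epsilon_k \in \{-1,0\}.
\end{equation}
\end{theorem}

In the published version of \cite{H} it is conjectured that, more precisely,
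\begin{equation}\label{exact}
F(k) = k + \lfloor \sqrt{2k-1} \rfloor - 1.
\end{equation}
Gunby \cite{G} proved this for $k \geq 320801$. Bevan, Homberger and Tenner
\cite{BHT} obtained it for all $k$; in their language, a $k$-separator of
length $k+d$ is a \emph{$d$-prolific} permutation.

Most of the work in Theorem \ref{main} lies in checking that a proposed
permutation really is a $k$-separator. Hegarty's original argument starts from
a structural result on checkerboards \cite[Proposition 4.4]{M} and treats
complete and incomplete checkerboards in six subcases. In \cite{BHT} it is
first shown that a permutation is $d$-prolific if and only if its points are
at mutual taxicab distance at least $d+2$. This takes several pages, in which
the orbits of the bijection $f$ are studied as chains in a plane graph and a
descent is carried out from chain to chain. Examples are then constructed at
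the least possible length and extended to greater lengths.

We need neither Miller's proposition nor the characterisation in \cite{BHT}.
We use one permutation, defined in the same way for every length, in which two
nearby points can differ in value by only two amounts. If a pattern were
repeated, the $d$ points left out of one copy would have to include a block of
consecutive positions and a block of consecutive values, of total size $d+2$.
The blocks would then share two points, and these would be too close together.

This two-block argument appears to be new, as does the count in Section 3
which sharpens the upper bound to \eqref{exact}. The other ingredients have
precedents. Our permutation is a variant of the checkerboards of \cite{M,H}
and of the lattice constructions in \cite{BHT,DHHM}. The displacements in
Lemma \ref{shift} are closely related to the ``discrepancy'' of \cite{BHT}.
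Lemma \ref{taxi} and its proof are due to Hegarty, and are included for
completeness. Finally, the intervals in subsection 2.2 are essentially
cross-sections of the diamond packings whose area is estimated in \cite{BHT}.
The same packing problem was solved earlier, in the setting of Latin hypercube
designs, by van Dam, Husslage, den Hertog and Melissen \cite{DHHM}.

Theorem \ref{main} is proved in Section 2, without appeal to any outside
result. In Section 3 we deduce \eqref{exact} and comment on the scope of the
method.

\section{Proof of Theorem \ref{main}}

Throughout, $k \geq 2$, $d \geq 0$ and $n = k+d$.

\subsection{Proof of Lower Bound}

We show that a $k$-separator of length $k+d$ exists whenever $(d+1)^2 < 2k$.
This gives
\begin{equation}\label{lower}
F(k) \geq k + \lfloor \sqrt{2k-1} \rfloor - 1
\geq k + \lfloor \sqrt{2k-3} \rfloor - 1.
\end{equation}
The case $d = 0$ is trivial, so let $d \geq 1$ and put
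\[
s = \left\lfloor \frac{d+1}{2} \right\rfloor, \qquad
t = \left\lceil \frac{d+1}{2} \right\rceil, \qquad
q = 2s+1, \qquad N = tq+s+1.
\]
Then $s+t = d+1$, and both $q$ and $2t$ exceed $d$. Since
$2k > (s+t)^2 \geq 4st$, we have $n \geq 2st+1+d = N-1$.

For $j = 0,1,\dots,q-1$ in turn, write down in increasing order the elements
of $[n]$ which are congruent to $js$ modulo $q$. We call these $q$ lists
\emph{runs}. None is empty, since $n \geq q$, and together they form a
permutation $\sigma \in S_n$, since $s$ is coprime to $q$. For example, $k=9$
and $d=3$ give
\[
\sigma = 5 \;\, 10 \mid 2 \;\, 7 \;\, 12 \mid 4 \;\, 9 \mid
1 \;\, 6 \;\, 11 \mid 3 \;\, 8.
\]
We need two lemmas. The first describes the pairs of nearby points of
$\sigma$.

\begin{lemma}\label{near}
Suppose that $0 < b-a \leq d$ and $|\sigma_b - \sigma_a| \leq d$. Then either
\[
\sigma_b - \sigma_a = s \;\text{ and }\; b-a \geq t+1,
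\qquad \text{or} \qquad
\sigma_b - \sigma_a = -(s+1) \;\text{ and }\; b-a \geq t.
\]
\end{lemma}

\begin{proof}
We claim that, for any $a<b$, if $\sigma_b$ lies $j$ runs after $\sigma_a$
then
\begin{equation}\label{step}
q(b-a) \geq \sigma_b - \sigma_a + jN.
\end{equation}
By telescoping, it suffices to check this when $b = a+1$. Inside a run, both
sides equal $q$. If $\sigma_a$ ends a run and $\sigma_b$ begins the next, then
$\sigma_b \leq q$ and $\sigma_a + q \geq n+1 \geq N$. In fact
$\sigma_a + q > N$, because $N \equiv -s \pmod q$ and this is the residue
class of the last run. Thus $\sigma_b - \sigma_a + N$ is less than $2q$. Being
a multiple of $q$, it is at most $q$, which proves \eqref{step}.

Now let $a,b$ be as in the statement, so that $|\sigma_b - \sigma_a| < q$.
This rules out $j=0$. It also rules out $j \geq 2$, for then \eqref{step}
would give $q(b-a) > 2N-q > 2tq > dq$. Hence $j=1$, and $\sigma_b - \sigma_a$
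is either $s$ or $s-q = -(s+1)$. The right-hand side of \eqref{step} is then
$(t+1)q$ or $tq$, respectively.
\end{proof}

\begin{lemma}\label{shift}
Let $a_1 < \cdots < a_k$ and $b_1 < \cdots < b_k$ be elements of $[k+d]$.
\begin{enumerate}
\item[(i)] Any two of the numbers $0, \, b_1-a_1, \dots, b_k-a_k$ differ by at
most $d$.
\item[(ii)] If $i$ is the largest index with $b_i > a_i$, then no $a_j$ lies
in $[a_i+1,b_i]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a_0 = b_0 = 0$. For $0 \leq i<j \leq k$, both $a_j-a_i$ and $b_j-b_i$ lie
in $[j-i,\,j-i+d]$, which gives (i). In (ii), if $a_i < a_j \leq b_i$, then
$j>i$ and $b_j > b_i \geq a_j$, contrary to the choice of $i$.
\end{proof}

We can now prove that $\sigma$ is a $k$-separator. Suppose that two different
sets $A,B$ of $k$ points form the same pattern, with bijection
$f : A \rightarrow B$. We think of $f$ as moving each point $P \in A$ to
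$f(P)$. As $A \neq B$, at least one point really moves. Since $f$ preserves
both orders, Lemma \ref{shift} applies to its effect on positions and also to
its effect on values.

By Lemma \ref{shift}(i), no point moves by more than $d$ in either coordinate.
So Lemma \ref{near} applies to $P$ and $f(P)$ whenever they differ, and in
particular $P$ then moves by at least $t$ horizontally. Since $2t>d$, Lemma
\ref{shift}(i) shows that we cannot have one point moving left and another
moving right. Interchanging $A$ and $B$ if necessary, we may assume that no
point moves left. Every point that moves therefore goes either
\begin{itemize}
\item right by at least $t+1$ and up by exactly $s$, or
\item right by at least $t$ and down by exactly $s+1$.
\end{itemize}

Let $P$ be the rightmost point of $A$ that moves. Put $(w,h) = (t+1,s)$ if it
goes up and $(w,h) = (t,s+1)$ if it goes down. In either case $w+h = d+2$. By
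Lemma \ref{shift}(ii), there is a set $X$ of $w$ points of $\sigma$, with
consecutive positions, which is disjoint from $A$. Next apply Lemma
\ref{shift}(ii) to the values, numbering them from the top if $P$ goes down.
Every point that moves in the same vertical direction as $P$ does so by
exactly $h$, so we obtain a set $Y$ of $h$ points of $\sigma$, with
consecutive values, which is also disjoint from $A$.

Only $d$ points lie outside $A$, so $X$ and $Y$ have two points in common. The
taxicab distance between these is at most $(w-1)+(h-1) = d$. But then Lemma
\ref{near} applies to them, and shows that their distance is at least
$s+t+1 = d+2$. This contradiction proves \eqref{lower}.

\subsection{Proof of Upper Bound}

Now let $\sigma$ be any $k$-separator of length $n = k+d$. We show that
$d^2 \leq 2k-4$, and hence that
\begin{equation}\label{upper}
F(k) \leq k + \lfloor \sqrt{2k-3} \rfloor.
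\end{equation}

\begin{lemma}\label{taxi}
Any two points of $\sigma$ are at taxicab distance at least $d+2$.
\end{lemma}

\begin{proof}
If $P$ and $Q$ are at distance at most $d+1$, then at most $d-1$ of the other
$n-2$ points lie between them in position or in value. So we can choose $k-1$
other points which lie between them in neither sense. Adjoining $P$ to these
gives the same pattern as adjoining $Q$, a contradiction.
\end{proof}

For $i \in [0,d+1]$ let $r_i = \min(i,\,d+1-i)$, and put
\[
M = \sum_{i=1}^{d} (2r_i-1)
= \lfloor d/2 \rfloor^2 + \lceil d/2 \rceil^2 = \lceil d^2/2 \rceil.
\]
Fix any $a \in [k-1]$ and consider the $d+2$ intervals
\[
I_{a,i} = [\sigma_{a+i} - r_i, \; \sigma_{a+i} + r_i], \qquad i \in [0,d+1].
\]
They are pairwise disjoint, since for $i<j$ Lemma \ref{taxi} gives
\begin{equation}\label{radii}
r_i + r_j \leq d+1-(j-i) < |\sigma_{a+j} - \sigma_{a+i}|.
\end{equation}
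Their union $U_a$ therefore has size
\begin{equation}\label{size}
|U_a| = \sum_{i=0}^{d+1} (2r_i+1) = M+2d+2.
\end{equation}
The lowest and the highest of the intervals have their centres in $[n]$, and
by \eqref{radii} their radii add up to at most $d$. Hence
$|U_a| \leq n+d = k+2d$, that is,
\begin{equation}\label{kM}
k \geq M+2.
\end{equation}
Thus $d^2 \leq 2M \leq 2k-4$. This proves \eqref{upper}, and with it Theorem
\ref{main}. \qed

\section{Discussion}

The first inequality in \eqref{lower} is already one half of \eqref{exact}.
For the upper bound we used only one value of $a$. Using all of them gives the
other half.

\begin{proposition}[Bevan, Homberger and Tenner]
If $k \geq 2$ and there is a $k$-separator of length $k+d$, then
$(d+1)^2 < 2k$.
\end{proposition}

\begin{proof}
We keep the notation of subsection 2.2. If $2k \leq (d+1)^2$ then
$k \leq M+d$, so $|U_a| \geq n+2$ for every $a \in [k-1]$, by \eqref{size}. As
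$U_a$ is a union of intervals with centres in $[n]$, it must then contain at
least two elements of $Z = \{-1,\,0,\,n+1,\,n+2\}$.

The intervals $I_{a,0}$ and $I_{a,d+1}$ have radius zero and so miss $Z$. For
fixed $i \in [1,d]$, the centres $\sigma_{a+i}$ are distinct elements of $[n]$
as $a$ varies. So each of $0$ and $n+1$ lies in $I_{a,i}$ for at most $r_i$
values of $a$, and each of $-1$ and $n+2$ for at most $r_i-1$ values. Hence
\[
2(k-1) \leq \sum_{a=1}^{k-1} |U_a \cap Z| \leq \sum_{i=1}^{d} (4r_i-2) = 2M,
\]
which contradicts \eqref{kM}.
\end{proof}

So \eqref{exact} holds for all $k \geq 2$. Equivalently, $\epsilon_k = 0$ if
$2k-1$ or $2k-2$ is a perfect square, and $\epsilon_k = -1$ otherwise.

The argument of subsection 2.1 is short because Lemma \ref{near} fixes the
vertical displacement of a point as soon as its direction is known. A general
permutation whose points are far apart need not have this property. Our method
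therefore does not yield the converse of Lemma \ref{taxi}, which is proved in
\cite{BHT}; it shows that $F(k)$ can be determined without it.

\end{document}
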